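\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Id}{\mathbb I_d}
\newcommand{\om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}

\title[A short derivation of the pressured Euler-alignment system]
{A short derivation of the pressured Euler-alignment system with singular weights from the BGK-alignment model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
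\allowdisplaybreaks

\begin{abstract}
We give a short proof of the hydrodynamic limit, stated by Choi and Hwang, from a BGK-alignment model to the isentropic Euler-alignment system with weight $|x|^{-\alpha}$ and $\gamma=1+\frac2d$. One test function yields an error estimate for all of their parameters, with a rate at least as good as theirs and one explicit extra term. This term comes from the set where the kinetic density exceeds the height of the equilibrium, which the original proof overlooks. It cannot be dropped: the theorem as stated is false when $d=1$, $\alpha>1$, and the regularization of the weight is removed too quickly. For each admissible $\alpha$ we bound the extra term in an explicit range of the regularization exponent, and so prove the limit in that range.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our subject is the passage from a kinetic model of flocking to the isentropic Euler-alignment system (EAS)
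\begin{equation}\label{EAS}
\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0,\\
&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla p(\rho)=\rho G,\qquad
G(x):=\int_\om\phi(x-y)(u(y)-u(x))\rho(y)\,dy,
\end{aligned}
\end{equation}
on $\om=\T^d=(\R/2\pi\mathbb Z)^d$ or $\om=\R^d$. The communication weight is $\phi(z)=|z|^{-\alpha}$, where $|z|$ is the distance to the origin in $\om$. Let $R(\rho)$ be the radius of a ball of volume $\rho$ in $\R^d$. The pressure and the internal energy are
\begin{equation}\label{pres}
p(\rho)=\frac{\rho R(\rho)^2}{d+2}=\kappa\rho^\gamma,\qquad e(\rho)=\frac d2\,p(\rho),\qquad \gamma=1+\frac2d,\qquad \kappa=\frac{R(1)^2}{d+2}.
\end{equation}
Note that $e'(\rho)=\frac12R(\rho)^2$ and $p=\rho e'-e$.

\subsection{Derivation of EAS from kinetic equations}

System \eqref{EAS} is a fluid version of the Cucker--Smale model \cite{CS}. The pressure one obtains depends on the relaxation mechanism added to the kinetic Cucker--Smale equation. Strong local alignment produces no pressure \cite{FK}. A Fokker--Planck operator produces the isothermal one; see \cite{KMT} for bounded weights, \cite{CK} for weakly singular weights, and \cite{ST} for nonlinear alignment laws. The law \eqref{pres} comes from a BGK operator of Bouchut \cite{Bou}, whose limit without alignment is treated in \cite{BV,KS}.

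Choi and Hwang \cite{CH} combined this operator with alignment in the model
\begin{equation}\label{BGK}
\pa_tf^\e+v\cdot\nabla_xf^\e+\nabla_v\cdot(Ff^\e)=\frac1\e\,(M[f^\e]-f^\e),\qquad f^\e|_{t=0}=f_0^\e .
\end{equation}
Here $(\rho^\e,\rho^\e u^\e)=\int(1,v)f^\e\,dv$, with $u^\e=0$ where $\rho^\e=0$, and
\[
M[f^\e]=\mathbf 1_{|v-u^\e|\le R(\rho^\e)},\qquad
F=\phi^\e*(\rho^\e u^\e)-(\phi^\e*\rho^\e)\,v,\qquad
\phi^\e(z)=(\delta^2+|z|^2)^{-\alpha/2},\qquad \delta=\e^{\beta/2}.
\]
Their main result \cite[Theorem 1.2]{CH} asserts that, for $\alpha$ as in {\bf (A1)} below and every $\beta>0$, well-prepared solutions of \eqref{BGK} converge to \eqref{EAS} with relative entropy $O(\e^\lambda)$, where
\[
\lambda=\min\Big\{\frac12,\ \frac\beta2,\ \frac{\alpha\beta}4,\ \frac{\alpha\beta}{2(\alpha+2)}\Big\}.
\]
All references to \cite{CH} are to its arXiv version.

\subsection{Outline of methodology}

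The proof in \cite{CH} estimates seven terms of a macroscopic relative entropy inequality. It relies on results from \cite{BV,CK,KMT}, and it treats $\phi-\phi^\e$ by a domain splitting, the Hardy--Littlewood--Sobolev inequality, and the alignment dissipation. We instead test \eqref{BGK} with the single function
\[
\psi=\tfrac12\big(|v-u|^2-R(\rho)^2\big).
\]
The resulting functional contains both the relative entropy and the distance to equilibrium, so no separate energy estimate is needed. We also let $\phi-\phi^\e$ act on the bounded density $\rho$ rather than on $\rho^\e$. All singular integrals then combine into one function, which H\"older's inequality bounds in $L^\infty$.

The computation also exposes a gap. In \cite{CH}, the minimization principle $\int|v|^2M[f]\,dv\le\int|v|^2f\,dv$ and \cite[Proposition 4.1]{BV} are applied to $f^\e$. Both presuppose $f\le1$; see Koo and Song \cite[Section 1.1 and Appendix A]{KS}. Without alignment this bound propagates. With alignment, $\nabla_v\cdot F=-d\,\phi^\e*\rho^\e$ is negative and pushes $f^\e$ above $1$, and the relaxation then creates energy. We keep this term. By comparing $f^\e$ with a barrier close to $1+d\e\,\phi^\e*\rho^\e$, we show that it is offset by the thermal energy that alignment removes.

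Several ingredients are borrowed, although we prove everything we use. The relative entropy method goes back to Dafermos \cite{Daf} and Yau \cite{Yau}. For bounded weights, Shvydkoy and Tan \cite{ST} also work at the kinetic level, absorb the stress into the dissipation, and split the alignment term as we do. Lemma \ref{lem_H} and its pairing with the singular kernel follow \cite{CH}. Lemma \ref{lem_S} is a variant of \cite[Proposition 4.1]{BV} that does not need $f\le1$. One case of Theorem \ref{thm_2} uses Bony's interaction functional \cite{Bony}; see also \cite{Serre}.

\subsection{Main results}

\begin{definition}
A weak solution of \eqref{BGK} on $[0,T]$ is a bounded, nonnegative distributional solution $f^\e$ of unit mass with $\sup_{t\le T}\iint|v|^2f^\e\,dxdv<\infty$.
\end{definition}

Existence is the subject of \cite[Theorem 1.1]{CH}. We neither reprove nor use it, since our results apply to every weak solution. Put $\cH(\bar\rho|\rho)=e(\bar\rho)-e(\rho)-e'(\rho)(\bar\rho-\rho)$ and
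\begin{gather*}
a=\phi^\e*\rho^\e,\qquad \theta=\int|v-u^\e|^2f^\e\,dv,\qquad \psi^\e=\tfrac12\big(|v-u^\e|^2-R(\rho^\e)^2\big),\qquad\psi^\e_\pm=\max\{\pm\psi^\e,0\},\\
E=\tfrac12\rho^\e|u^\e-u|^2+\cH(\rho^\e|\rho),\qquad
D=\int\big(\psi^\e_+f^\e+\psi^\e_-(1-f^\e)_+\big)dv,\qquad
N=\int\psi^\e_-(f^\e-1)_+\,dv .
\end{gather*}
The integrals of $E,D,N$ over $\om$ are denoted by $\cE,\cD,\cN$. Thus $\cE$ is the relative entropy, $\cD$ measures the distance to equilibrium, and $\cN$ measures the overshoot of $f^\e$ above $1$. The energy production and its maximum are
\[
\cP(t)=\cN(t)+\int_0^t\!\!\int_\om\Big(\frac N\e-a\theta\Big)dxds,\qquad \eta^\e=\sup_{t\le T}\max\{\cP(t),0\}.
\]
In particular, $\eta^\e=0$ if there is no overshoot. Our standing assumptions are those of \cite{CH}.
\begin{itemize}
\item[\bf(A1)] Either $\om=\T^d$ and $0<\alpha<\min\{2,1+\frac d2\}$, or $\om=\R^d$, $d\ge2$, and $1<\alpha<2$.
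\item[\bf(A2)] $(\rho,u)$ is a classical solution of \eqref{EAS} of unit mass, with $\rho\in C([0,T];L^1_+\cap L^\infty)$ and $u\in L^\infty(0,T;L^2\cap W^{1,\infty})$. If $d=1$, then $\rho>0$.
\item[\bf(H1)] $\frac12\iint|v|^2f_0^\e\,dxdv-\int\big(\frac12\rho^\e_0|u^\e_0|^2+e(\rho_0^\e)\big)dx\le C\sqrt\e$.
\item[\bf(H2)] $\cE(0)\le C\sqrt\e$.
\end{itemize}
Here classical means that $u$ and $R^2=R(\rho)^2$ are $C^1$ and satisfy
\begin{equation}\label{nc}
(\pa_t+u\cdot\nabla)R^2=-\tfrac2dR^2\,\nabla\cdot u,\qquad (\pa_t+u\cdot\nabla)u+\tfrac12\nabla R^2=G,
\end{equation}
which is equivalent to \eqref{EAS} where $\rho>0$. Finally, let
\[
\mu=\min\{\tfrac12,\nu\beta\}\ \ge\ \lambda,\qquad\text{where $\nu=1$ if $\alpha<d$, and $\nu=\tfrac12$ otherwise.}
\]

\begin{theorem}[Error estimate for all parameters]\label{thm_1}
Let $\beta>0$, and let $f^\e$ be weak solutions of \eqref{BGK}. Under {\bf (A1)}, {\bf (A2)}, {\bf (H1)}, {\bf (H2)}, there is $C$ such that, for all small $\e$,
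\begin{equation}\label{rate}
\sup_{t\le T}\,(\cE+\cD)+\frac1\e\int_0^T\cD\,dt\le C(\e^\mu+\eta^\e).
\end{equation}
If $\eta^\e\to0$ as $\e\to0$, then
\begin{equation}\label{conv}
\begin{aligned}
\rho^\e&\to\rho&&\text{in }L^\infty(0,T;L^r(\om)),\quad 1<r<\gamma,\\
\rho^\e u^\e&\to\rho u&&\text{in }L^\infty(0,T;L^r(\om)),\quad 1\le r<\tfrac{d+2}{d+1},\\
\textstyle\int v\otimes v\,f^\e\,dv&\to\rho u\otimes u+p(\rho)\Id&&\text{in }L^1(\om\times(0,T)),
\end{aligned}
\end{equation}
and hence almost everywhere along a subsequence.
\end{theorem}

\begin{theorem}[Quantitative hydrodynamic limit]\label{thm_2}
In the setting of Theorem \ref{thm_1}, assume that $f_0^\e\le1$ and that one of the following holds:
\begin{enumerate}[\rm(a)]
\item $d\ge2$ and $\beta(\gamma\alpha-2)<1$;
\item $d=1$, and either $\alpha<\frac12$, or $\alpha<1$ and $\beta\le1$;
\item $d=1$, $1\le\alpha<\frac32$, and $\beta\le\frac16$.
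\end{enumerate}
Then $\eta^\e\le C\e^\mu$ for small $\e$. Consequently \eqref{conv} holds, and
\[
\sup_{t\le T}\int_\om\big(\rho^\e|u^\e-u|^2+\cH(\rho^\e|\rho)\big)dx\le C\e^\mu\le C\e^\lambda .
\]
\end{theorem}

Some restriction on $\beta$ is unavoidable.

\begin{proposition}\label{prop_ex}
Let $\om=\T$, $1<\alpha<\frac32$, and $\beta>\frac2{\alpha-1}$. There are weak solutions with $f^\e_0\le1$ that satisfy {\bf (H1)}, {\bf (H2)} and the energy inequality of \cite[Theorem 1.1]{CH}, but not the third convergence in \eqref{conv}.
\end{proposition}

\subsection{Remarks}

\begin{enumerate}[(i)]
\item With $\eta^\e$ omitted, as it implicitly is in \cite{CH}, Theorem \ref{thm_1} contains \cite[Theorem 1.2]{CH} in its whole parameter range. Sections \ref{sec_pre} and \ref{sec_hydro} replace the entire original argument. Section \ref{sec_over} has no counterpart there and serves to close the gap.

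\item Theorem \ref{thm_2} covers every dimension, domain, and weight of \cite{CH}. For $d\ge2$ it allows every $\beta$ when $\alpha\le\frac{2d}{d+2}$. Whenever $\alpha<d$ it allows $\beta=\frac12$, which gives the rate $\sqrt\e$ of {\bf (H2)}, whereas $\lambda<\frac18$ for this $\beta$.

\item Theorem \ref{thm_2} is narrower than the printed statement in \cite{CH}, which is false by Proposition \ref{prop_ex}. We do not decide the values of $\beta$ covered by neither result, nor the case of data exceeding $1$. There we prove only \eqref{rate} and the conditional convergence. The assumption $f_0^\e\le1$ is the one that makes the kinetic entropy finite \cite{KS}.

\item One cannot simply assume $f^\e\le1$ for all times. Proposition \ref{prop_rel} would then force $\int_0^T\!\int a\theta\,dxdt\to0$, while $\theta\ge d\,p(\rho^\e)$ and $\rho^\e\to\rho$ keep this integral away from zero. Only the difference of the two terms under the integral in $\cP$ is small.

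\item The pressure is written $\rho^\gamma$ in \cite{CH}, but the equilibrium used there produces the factor $\kappa$; this normalization is discussed in \cite[Section 1.1]{KS}. The positivity of $\rho$ for $d=1$ is used in the proof in \cite{CH}, and the almost everywhere convergence there also comes from strong convergence.
\end{enumerate}

\subsection{Organization of the paper}

Section \ref{sec_pre} collects elementary identities and two lemmas. Theorem \ref{thm_1} is proved in Section \ref{sec_hydro}. Theorem \ref{thm_2} and Proposition \ref{prop_ex} are proved in Section \ref{sec_over}.

\section{Preliminaries}\label{sec_pre}

We write $f=f^\e$, $M=M[f^\e]$, $R_\e=R(\rho^\e)$, and $w=u^\e-u$. Constants $C,c>0$ depend only on $d,\alpha,\beta,T$, the solution $(\rho,u)$, and the constants in {\bf (H1)}, {\bf (H2)}.

\subsection{Basic identities}

For fixed $\e$, the functions $a$ and $\phi^\e*(\rho^\e u^\e)$ are bounded and Lipschitz in $x$. So $f$ is obtained by integration along the characteristics of $(v,F)$, it lies in $C([0,T];L^1)$, and
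\begin{equation}\label{char}
\dot f=d\,af+\frac{M-f}\e
\end{equation}
along almost every characteristic. Optimizing $\rho^\e\le C\|f\|_{L^\infty}r^d+\theta r^{-2}$ in $r$ gives $p(\rho^\e)\le C\|f\|_{L^\infty}^{2/d}\theta$. Hence $M$ has finite energy, and $\cE,\cD,\cN$ are bounded on $[0,T]$ for each fixed $\e$.

The functions $M$ and $f$ have the same mass and momentum, and
\[
\int(v-u^\e)\otimes(v-u^\e)M\,dv=p(\rho^\e)\Id,\qquad\int\psi^\e_-\,dv=p(\rho^\e).
\]
Since $M=\mathbf 1_{\psi^\e\le0}$, it follows that
\begin{equation}\label{bath}
D-N=\int\psi^\e(f-M)\,dv=\tfrac12\theta-e(\rho^\e).
\end{equation}
Lastly, $t^{\alpha/2}\ge t$ on $[0,1]$ because $\alpha<2$. Therefore
\begin{equation}\label{ker}
X^{-\alpha/2}-(X+b^2)^{-\alpha/2}\le X^{-\alpha/2}\,\frac{b^2}{X+b^2}\qquad(X,b>0).
\end{equation}

\subsection{Bounds on the density and the stress}

Let $q=\max\{d,2\}$, and let a prime on an exponent denote its conjugate.

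\begin{lemma}\label{lem_H}
We have $p(\rho^\e)\le CE$ on $\{\rho^\e\ge2\rho\}$, and
\[
\int_\om p(\rho^\e)\,dx\le C(1+\cE),\qquad \|\rho^\e-\rho\|_{L^{q'}}^2\le C\cE .
\]
\end{lemma}

\begin{proof}
On the middle half of the segment from $\rho$ to $\rho^\e$, the function $e''$ is comparable to $(\rho+\rho^\e)^{\gamma-2}$. Taylor's formula therefore gives $E\ge c(\rho+\rho^\e)^{\gamma-2}(\rho^\e-\rho)^2$. This implies the first two claims and, since $\min\rho>0$, the third for $d=1$. For $d\ge2$, apply H\"older's inequality to $|\rho^\e-\rho|\le CE^{\frac12}(\rho+\rho^\e)^{\frac12-\frac1d}$, using $\int(\rho+\rho^\e)\,dx=2$.
\end{proof}

\begin{lemma}\label{lem_S}
The stress $S=\int(v-u^\e)\otimes(v-u^\e)(f-M)\,dv$ satisfies
\[
|S|\le C\tau\,p(\rho^\e)+\frac4\tau D\qquad\text{for all }\tau\in(0,1].
\]
\end{lemma}

\begin{proof}
Since $|v-u^\e|^2\le R_\e^2+2\psi^\e_+$ and $\int(f-M)\,dv=0$,
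\[
|S|\le 2D+R_\e^2\int|f-M|\,dv=2D+2R_\e^2\int_{\psi^\e\le0}(1-f)_+\,dv .
\]
The shell $\{-\tau R_\e^2\le\psi^\e\le0\}$ has volume at most $C\tau\rho^\e$. On the rest of the ball, $R_\e^2\le\psi^\e_-/\tau$.
\end{proof}

\section{Hydrodynamic limit from the BGK-alignment model to EAS}\label{sec_hydro}

\subsection{Relative entropy estimate}

\begin{proposition}\label{prop_rel}
Under the assumptions of Theorem \ref{thm_1}, for small $\e$ and all $t\le T$,
\[
\cE(t)+\cD(t)+\frac1{2\e}\int_0^t\cD\,ds\le C\e^\mu+C\int_0^t\cE\,ds+\cP(t).
\]
\end{proposition}

\begin{proof}
{\bf Step 1: the identity.} Let $\psi=\frac12(|v-u|^2-R^2)$ and
\[
\cK(t)=\iint\psi f\,dxdv+\int p(\rho)\,dx .
\]
We have $\int\psi f\,dv=\frac12\theta+\frac12\rho^\e|w|^2-e'(\rho)\rho^\e$ and $p=\rho e'-e$. So \eqref{bath} gives $\cK=\cE+\cD-\cN$, and {\bf (H1)}, {\bf (H2)} give $\cK(0)\le C\sqrt\e$. By \eqref{nc},
\begin{align*}
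(\pa_t+v\cdot\nabla_x)\psi&=-(v-u)\cdot G-(v-u)\otimes(v-u):\nabla u+\tfrac1dR^2\,\nabla\cdot u,\\
\pa_tp(\rho)+\nabla\cdot(p(\rho)u)&=-\tfrac2d\,p(\rho)\,\nabla\cdot u .
\end{align*}
The function $G$ is bounded because $\alpha<d+1$. Thus $\psi$, $(\pa_t+v\cdot\nabla_x)\psi$, and $F\cdot\nabla_v\psi$ are $O(1+|v|^2)$ for fixed $\e$, and we may test \eqref{BGK} with $\psi$. (Multiply by a cutoff $\chi(v/n)$, and also by $\chi(x/n^2)$ if $\om=\R^d$, and let $n\to\infty$.) Write $F=G^\e-a(v-u^\e)$, where
\[
G^\e(x)=\int\phi^\e(x-y)(u^\e(y)-u^\e(x))\rho^\e(y)\,dy .
\]
Transport, force, and relaxation contribute
\begin{align*}
\int f(\pa_t+v\cdot\nabla_x)\psi\,dv-\tfrac2d\,p(\rho)\nabla\cdot u&=-\rho^\e w\cdot G-\nabla u:\big(\rho^\e w\otimes w+\tfrac2d\cH(\rho^\e|\rho)\Id+S\big),\\
\int fF\cdot\nabla_v\psi\,dv&=\rho^\e w\cdot G^\e-a\theta,\\
\int\psi\,(M-f)\,dv&=N-D .
\end{align*}
The last line follows from \eqref{bath}, since $\psi-\psi^\e$ is affine in $v$. With $L=1+\|\nabla u\|_{L^\infty}$, we obtain
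\begin{equation}\label{dK}
\frac{d\cK}{dt}+\frac\cD\e\le\int\Big(\frac N\e-a\theta\Big)dx+C\cE+L\|S\|_{L^1}+\int\rho^\e w\cdot(G^\e-G)\,dx .
\end{equation}

{\bf Step 2: the stress.} Lemma \ref{lem_S} with $\tau=8L\e$ and Lemma \ref{lem_H} give
\[
L\|S\|_{L^1}\le C\e(1+\cE)+\frac{\cD}{2\e}.
\]

{\bf Step 3: the alignment.} We have $G^\e-G=\int\phi^\e(x-y)(w(y)-w(x))\rho^\e(y)\,dy+g$, where
\[
g(x)=\int(u(y)-u(x))\Big[\phi^\e(x-y)(\rho^\e-\rho)(y)-(\phi-\phi^\e)(x-y)\rho(y)\Big]dy .
\]
By symmetry, the first part contributes $-\frac12\iint\phi^\e(x-y)|w(x)-w(y)|^2\rho^\e(x)\rho^\e(y)\,dxdy\le0$ to \eqref{dK}. To bound $g$, put $\ell(z)=\min\{|z|,1\}\phi(z)$. By \eqref{ker}, $\phi-\phi^\e\le(\delta/|z|)^\nu\phi$, and so
\[
\|g\|_{L^\infty}\le C\|\ell\|_{L^q}\|\rho^\e-\rho\|_{L^{q'}}+C\delta^\nu\big\|(|z|^{-\nu}\ell)*\rho\big\|_{L^\infty}\le C(\sqrt\cE+\delta^\nu).
\]
Indeed, $\ell\in L^q$ by {\bf (A1)}: we have $(\alpha-1)q<d$, and $\alpha q>d$ if $\om=\R^d$. Also $|z|^{-\nu}\ell\in L^1+L^\infty$, because $\alpha+\nu-1<d$. The last term of \eqref{dK} is therefore at most $\sqrt{2\cE}\,\|g\|_{L^\infty}\le C\cE+C\e^{\nu\beta}$. Integrating \eqref{dK} in time finishes the proof.
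\end{proof}

\subsection{Proof of Theorem \ref{thm_1}}

Proposition \ref{prop_rel} and Gr\"onwall's lemma give \eqref{rate}. Suppose that $\eta^\e\to0$. By Lemma \ref{lem_H}, $\rho^\e-\rho$ is bounded in $L^1\cap L^\gamma$ and tends to $0$ in $L^{q'}$, uniformly in time. Interpolation gives the first line of \eqref{conv}.

Both $u$ and $R^2$ are bounded in $L^m$ for $q\le m\le\infty$. Hence the products of $\rho^\e-\rho$ with $u$, $u\otimes u$, and $R^2$ tend to $0$ in $L^\infty(0,T;L^r)$ for $1\le r<\gamma$. The second line of \eqref{conv} now follows from
\[
\rho^\e u^\e-\rho u=\rho^\e w+(\rho^\e-\rho)u,\qquad\|\rho^\e w\|_{L^r}^2\le2\cE\,\|\rho^\e\|_{L^{r/(2-r)}},
\]
since $1\le\frac r{2-r}<\gamma$ in the stated range. Finally,
\begin{align*}
\int v\otimes v\,f\,dv-\rho u\otimes u-p(\rho)\Id
&=S+\rho^\e(w\otimes w+w\otimes u+u\otimes w)\\
&\quad+\tfrac2d\cH(\rho^\e|\rho)\Id+(\rho^\e-\rho)\big(u\otimes u+\tfrac1dR^2\Id\big).
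\end{align*}
Lemma \ref{lem_S} with $\tau=\sqrt\e$ and \eqref{rate} give $\|S\|_{L^1(\om\times(0,T))}\le C\sqrt\e$. The other terms tend to $0$ in $L^\infty(0,T;L^1)$ by the preceding bounds. \qed

\section{Control of the overshoot}\label{sec_over}

\subsection{A barrier}

Equation \eqref{char} suggests that $f$ stays close to or below $1+d\e a$. We smooth this barrier at scale $\e$ by setting
\[
\tilde\phi(z)=(\delta^2+\e^2+|z|^2)^{-\alpha/2},\qquad\tilde a=\tilde\phi*\rho^\e\le a,\qquad h=(f-1-d\e\tilde a)_+ .
\]
We also put
\[
k(z)=\frac{\e\,\phi^\e(z)}{\sqrt{\delta^2+\e^2+|z|^2}}\le\phi^\e(z),\qquad j=\int(1+|v|)f\,dv,\qquad Y(t)=\sup_{[0,t]}\,(\cE+\cD).
\]

\begin{lemma}\label{lem_bar}
Let $f_0^\e\le1$ and $a\le A$ on $\om\times[0,T_*]$, where $A\ge1$ and $8d\e A\le1$. Then on $[0,T_*]$ we have $h\le2d\e A$, $\theta\ge\frac d2p(\rho^\e)$, and
\begin{align}
\cP(t)&\le\frac1\e\int_0^t\!\!\iint\psi^\e_-h\,dxdvds+C\e A^2(1+Y(t)),\label{bar1}\\
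\frac1\e\int_0^t\!\!\iint h\,dxdvds&\le C\e A^2+C\int_0^t\!\!\int(k*\rho^\e)\,j\,dxds,\label{bar2}
\end{align}
with $C$ independent of $A$ and $T_*$.
\end{lemma}

\begin{proof}
By \eqref{char} and $M\le1$, we have $f\le(1-d\e A)^{-1}\le1+2d\e A$. Hence $h\le2d\e A$ and $N\le2d\e A\,p(\rho^\e)$, and \eqref{bath} gives $\theta\ge d(1-4\e A)p(\rho^\e)$. Since $(f-1)_+\le h+d\e a$,
\[
\frac N\e-a\theta\le\frac1\e\int\psi^\e_-h\,dv+d\,a\,p(\rho^\e)-d(1-4\e A)\,a\,p(\rho^\e)\le\frac1\e\int\psi^\e_-h\,dv+4d\e A^2p(\rho^\e).
\]
With Lemma \ref{lem_H}, this proves \eqref{bar1}.

By the continuity equation for $\rho^\e$, the function $\tilde a$ is Lipschitz in $(x,t)$, and along almost every characteristic
\[
\dot{\tilde a}=\iint\nabla\tilde\phi(x-y)\cdot(v-v')f(y,v')\,dydv' .
\]
On $\{h>0\}$ we have $f=h+1+d\e\tilde a>1$. So \eqref{char} yields
\[
\dot h-d\,ah+\frac h\e\le C\big(a-\tilde a+\e A^2+\e|\dot{\tilde a}|\big)f .
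\]
This also holds almost everywhere on $\{h=0\}$, where the left side vanishes. The flow has Jacobian $\exp(-d\int a\,ds)$, so $\iint(\dot h-d\,ah)\,dxdv=\frac d{dt}\iint h\,dxdv$. Moreover, $h=0$ at $t=0$. Finally, $\phi^\e-\tilde\phi\le k$ by \eqref{ker}, and $\e|\nabla\tilde\phi|\le\alpha k$. Integrating and using that $k$ is even, we obtain \eqref{bar2}.
\end{proof}

\subsection{Proof of Theorem \ref{thm_2}}

Set $\Lambda=1+2\|\rho\|_{L^\infty}$. By Lemma \ref{lem_H}, $\rho^\e+p(\rho^\e)\le CE$ on $\{\rho^\e>\Lambda\}$. By \eqref{bath}, $\theta\le d\,p(\rho^\e)+2D$. Therefore
\begin{equation}\label{mom}
j\le2\int(1+|v|^2)f\,dv\le C(\rho^\e+\rho^\e|w|^2+\theta)\le C\min\{\rho^\e,1\}+C(E+D).
\end{equation}

\medskip
\noindent{\bf Cases (a) and (b).} Here $\alpha<d$ and $\beta(\gamma\alpha-2)<1$. In addition, $\alpha<d-\frac12$ or $\beta\le1$. In case (a) this needs checking only for $d=2$ and $\alpha\ge\frac32$, and then $\beta<(2\alpha-2)^{-1}\le1$. Now $k\le\sqrt\e\,|z|^{-1/2}\phi$ always, and $k\le\sqrt\e\,\phi$ if $\beta\le1$. Also $k\le\e$ for $|z|\ge1$. Thus
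\begin{equation}\label{kk}
\|k*\min\{\rho^\e,1\}\|_{L^\infty}\le C\sqrt\e .
\end{equation}

Let $A=2+2\sup_t\|\phi*\rho\|_{L^\infty}$, and choose $\sigma$ with
\[
\max\{\gamma\alpha-2,0\}<\sigma<\min\{2,\ 1/\beta,\ \gamma\alpha\}.
\]
Then $\phi^\e\le\delta^{-\sigma/\gamma}|z|^{\sigma/\gamma-\alpha}$, and this power of $|z|$ lies in $L^{\gamma'}(\{|z|<1\})$ because $\gamma'=d\gamma/2$. Since $\phi^\e\le1$ for $|z|\ge1$, Lemma \ref{lem_H} gives
\begin{equation}\label{aa}
a\le2\phi*\rho+\phi^\e*(\rho^\e-2\rho)_+\le A-1+C(\delta^{-\sigma}\cE)^{1/\gamma}.
\end{equation}
Our choice of $\sigma$ ensures that $\delta^{-\sigma}\e^\mu\to0$. By {\bf (H2)}, $a\le A-\frac12$ at $t=0$ for small $\e$. As $\|a(t)\|_{L^\infty}$ is continuous in $t$, there is a largest $T_*\le T$ such that $a\le A$ on $[0,T_*]$.

On $\{\rho^\e\le\Lambda\}$ we have $\psi^\e_-\le C$. On the complement, $\frac1\e\int\psi^\e_-h\,dv\le2dA\,p(\rho^\e)\le CE$. Next, by \eqref{mom}, \eqref{kk}, and $k*\rho^\e\le a\le A$,
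\[
\int(k*\rho^\e)\,j\,dx\le C\sqrt\e+C(\cE+\cD).
\]
Lemma \ref{lem_bar} therefore gives
\[
\cP(t)\le C\sqrt\e+C\e Y(t)+C\int_0^tY\,ds\qquad(t\le T_*).
\]
Insert this in Proposition \ref{prop_rel}, absorb $C\e Y(t)$, and apply Gr\"onwall's lemma. We find $Y\le C\e^\mu$ and $\cP\le C\e^\mu$ on $[0,T_*]$, with $C$ independent of $T_*$. Then \eqref{aa} gives $a\le A-\frac12$ on $[0,T_*]$ for small $\e$. Hence $T_*=T$.

\medskip
\noindent{\bf Case (c).} Now $\phi$ is not integrable. We take $A=\delta^{-\alpha}\ge\delta^{-1}$ and $T_*=T$, and write $Y=Y(T)$. Note that $\e A\to0$. Since $k\le\e A^2$, \eqref{bar2} and \eqref{mom} show that $n:=\frac1\e\int h\,dv$ satisfies
\begin{equation}\label{nn}
\int_0^T\!\!\int n\,dxdt\le C\e A^2(1+Y).
\end{equation}
Moreover $n\le2A\rho^\e$, because $h\le2\e A\mathbf 1_{f>1}\le2\e Af$.

Let $\zeta_m\ge0$ be a sequence of even mollifiers on $\T$. Let $\Gamma_m$ be the odd periodic primitive of $\zeta_m-\frac1{2\pi}$, so that $|\Gamma_m|\le1$. With $f'=f(y,v')$, Bony's functional $I=\iiiint\Gamma_m(x-y)(v-v')ff'$ depends only on mass and momentum. It therefore obeys
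\[
\frac{dI}{dt}=\iiiint\Big(\zeta_m(x-y)-\frac1{2\pi}\Big)(v-v')^2ff'+2\int(\Gamma_m*\rho^\e)\rho^\e G^\e\,dx .
\]
By \eqref{mom}, $I$ and $\iiiint(v-v')^2ff'$ are $O(1+Y)$, and $\|\rho^\e G^\e\|_{L^1}\le CA(1+Y)$. Also $\int(v-v')^2f\,dv\ge\theta\ge c(\rho^\e)^3$. Integrating in time and letting $m\to\infty$, we get from Fatou's lemma
\begin{equation}\label{r4}
\int_0^T\!\!\int(\rho^\e)^4\,dxdt\le CA(1+Y).
\end{equation}
Since $\psi^\e_-\le(\rho^\e)^2$, we have $\frac1\e\int\psi^\e_-h\,dv\le(2A)^{2/3}n^{1/3}(\rho^\e)^{8/3}$. H\"older's inequality, \eqref{nn}, \eqref{r4}, and \eqref{bar1} now give
\[
\eta^\e\le C\e^{1/3}A^2(1+Y)=C\e^{\frac13-\alpha\beta}(1+Y)\le C\e^{\beta/2}(1+Y),
\]
where we used $\alpha<\frac32$ and $\beta\le\frac16$. Here $\mu=\beta/2$, so \eqref{rate} yields $Y\le C\e^\mu(1+Y)$. As $Y$ is finite, $Y\le1$ for small $\e$, and $\eta^\e\le C\e^\mu$. \qed

\subsection{Proof of Proposition \ref{prop_ex}}

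Take the constant solution $\rho=\frac1{2\pi}$, $u=0$, and write $p=p(\rho)$. Let $f_0^\e=M_0:=\mathbf 1_{|v|\le R(\rho)}$. Then the left sides of {\bf (H1)} and {\bf (H2)} vanish. With the constant $a=\frac1{2\pi}\int_\T\phi^\e\,dz$, define
\[
f^\e(v,t)=\exp\big((a-\tfrac1\e)t\big)M_0\big(\exp(at)v\big)+\frac1\e\int_0^t\exp\big((a-\tfrac1\e)s\big)M_0\big(\exp(as)v\big)\,ds .
\]
This function is bounded on $[0,T]$, even and compactly supported in $v$, and has density $\rho$. It solves $\pa_tf-a\,\pa_v(vf)=(M_0-f)/\e$, so it is a weak solution of \eqref{BGK}. Its second moment satisfies
\[
\theta'+\frac{\theta-p}\e=-2a\theta\le0,\qquad\theta(0)=p .
\]
Integrated in time, this gives the energy inequality of \cite[Theorem 1.1]{CH}. Solving the equation, we find
\[
\int v^2f^\e\,dv=\theta(t)=p\,\frac{1+2\e a\exp(-(2a+1/\e)t)}{1+2\e a}.
\]
For all $\alpha,\beta$, and $t>0$, this is smaller than $\int v^2M_0\,dv=p$, so the minimization principle fails. Moreover $\e a\ge c\,\e\delta^{1-\alpha}=c\,\e^{1-\beta(\alpha-1)/2}$, which tends to infinity when $\beta(\alpha-1)>2$. In that case $\int v^2f^\e\,dv$ tends in $L^1(\T\times(0,T))$ to $0$, and not to $p$. \qed

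\end{document}
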